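\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}

\title[Quantum shuffle modules and twisted homology]{Quantum shuffle modules and the homology of\\ type-\textit{B} Artin groups and surface braid groups}
\author{Claude}
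\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every left-braided vector space $(V,W)$, we identify the homology of the type-\textit{B} Artin groups with coefficients in $V^{\otimes n}\otimes W$ with the cohomology of a left module over a quantum shuffle algebra. This removes the separability hypothesis from a theorem of Hoang. The identification holds over any commutative ring, respects products, and extends to all coefficient systems on all open surfaces of finite type. As an application, vanishing lines, stability ranges and growth rates pass from the plane to these surfaces without loss. We also find the optimal vanishing range implied by acyclicity for small $n$ in type \textit{B}, and compute the homology with one-dimensional coefficients in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cells of Fox and Neuwirth \cite{fn62} have been used to compute the homology of braid groups since the work of Fuks \cite{fuk70}. For Artin groups of type \textit{B}, the case of constant coefficients is due to Gorjunov \cite{gor78}, and one-dimensional local coefficients were studied in \cite{cms08,cm14}. Arithmetic over function fields has more recently drawn attention to coefficients whose rank grows exponentially with the number of strands, on the plane \cite{etw17,ma26a,ma26b} and on other surfaces \cite{el23,ll25,es26}.

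These coefficients come from a \textit{braided vector space}, that is, a vector space $V$ with an automorphism $\sigma$ of $V\otimes V$ for which the copies of $\sigma$ on $V^{\otimes n}$ define an action of the $n$-strand braid group $A_n$. Let $V^*_\epsilon$ be the dual space, braided by the negative of the transpose of $\sigma$, and let $\fA=\fA(V^*_\epsilon)$ be its quantum shuffle algebra. Ellenberg, Tran and Westerland proved the following, in which $\Ext$ is indexed by homological degree and then by internal degree.

\begin{thm}[\cite{etw17}]\label{thm:etw}
Over a field $k$, there are isomorphisms
\[H_q(A_n;V^{\otimes n})\cong \Ext^{n-q,n}_{\fA}(k,k),\]
which assemble into an isomorphism of bigraded rings.
\end{thm}

Hoang introduced the corresponding coefficients for the type-\textit{B} Artin group $B_n$. A \textit{left-braided vector space} $(V,W)$ has, besides $\sigma$, an automorphism $\tau$ of $V\otimes W$ such that $B_n$ acts on $V^{\otimes n}\otimes W$. It is \textit{separable} if $\tau$ factors through $W\otimes V$ in a manner compatible with $\sigma$. Such a factorization is used to define an $\fA$-bimodule $\fM$.

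\begin{thm}[\cite{h22}]\label{thm:hoang}
If $(V,W)$ is a separable left-braided vector space over a field, then
\[H_q(B_n;V^{\otimes n}\otimes W)\cong\Ext^{n-q,n+1}_{\fA\otimes\fA^{op}}(\fM,k).\]
\end{thm}

This was extended to planes with several punctures in \cite{h23}, again under a separability hypothesis. The hypothesis is a real restriction: it fails for a basic action of $B_n$ on tensor powers of the vector representation of $U_q(\mathfrak{sl}_2)$ (Example~\ref{ex:hecke}). In this paper, we will remove it, and then remove the restriction on the surface.

\textit{Outline of the argument.} In Section~\ref{sec:alg}, we will attach to any left-braided vector space a left $\fA(V)$-module
\[\fN(V,W)=\bigoplus_{n\ge0}V^{\otimes n}\otimes W,\]
whose action is a sum over signed shuffles. From now on $k$ is a commutative ring, and a vector space means a finitely generated projective $k$-module.

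\begin{thm}\label{thm:main}
For every left-braided vector space $(V,W)$, there are isomorphisms
\[H_q(B_n;V^{\otimes n}\otimes W)\cong\Ext^{n-q,n}_{\fA}\big(\fN(V^*_\epsilon,W^*),k\big).\]
They assemble into an isomorphism of modules over $\bigoplus_nH_*(A_n;V^{\otimes n})\cong\Ext_\fA(k,k)$.
\end{thm}

In the separable case, $\fM$ is free on the right and $\fN$ is its quotient by the right action (Proposition~\ref{prop:compare}), so Theorem~\ref{thm:main} contains Theorem~\ref{thm:hoang}. The group $B_n$ is the braid group of an annulus, and we deduce the theorem from one about the \textit{coefficient systems} of Ellenberg and Landesman (Definition~\ref{defn:coeff}).

\begin{thm}\label{thm:surface}
Let $\Sigma$ be the interior of a compact connected surface with nonempty boundary, orientable or not. Put $\nu=1-\chi(\Sigma)$ and $G_n=\pi_1\Conf_n(\Sigma)$. For every coefficient system $(V,W)$ on $\Sigma$, there is an explicit graded left $\fA$-module $\fN$, whose degree-$m$ part consists of $\binom{m+\nu-1}{m}$ copies of $(V^{\otimes m}\otimes W)^*$, such that
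\[H_q(G_n;V^{\otimes n}\otimes W)\cong\Ext^{n-q,n}_\fA(\fN,k).\]
These isomorphisms respect the actions of $\bigoplus_nH_*(A_n;V^{\otimes n})\cong\Ext_\fA(k,k)$.
\end{thm}

The proof, in Section~\ref{sec:cells}, uses a Fox--Neuwirth stratification in which points meet the punctures and handles from one side only. Transversally to each stratum it is a Coxeter arrangement, and its chain complex is a one-sided cobar complex. The method combines those of \cite{etw17} and \cite{sal94}, and two further precedents are close to it. For braidings of diagonal type on punctured planes, Schechtman and Varchenko \cite{sv91} described the homology through bar complexes of Verma modules (see also \cite{ks20}). For constant coefficients on an orientable surface with one boundary component, Bianchi and Stavrou \cite{bs23} reduced it to $\Ext$ groups of a module built from configurations on a bouquet of circles.

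The one-sided formula has the following consequence, proved in Section~\ref{sec:transfer} together with its analogues for stability and for growth of Betti numbers.

\begin{thm}\label{thm:transfer-intro}
Let $h\colon\mathbb{N}\to\mathbb{R}$ satisfy $h(n+1)\le h(n)+1$. If $H_q(A_n;V^{\otimes n})=0$ whenever $q<h(n)$, then $H_q(G_n;V^{\otimes n}\otimes W)=0$ whenever $q<h(n)$, for all $\Sigma$ and $W$ as in Theorem~\ref{thm:surface}.
\end{thm}

Ellenberg and Shusterman \cite[\S2]{es26} proved a vanishing line of slope $1/(d+2)\le1/3$ for coefficient systems on orientable surfaces, where $d$ is the largest $n$ with $H_0(A_n;V^{\otimes n})\neq0$. For the plane, Ma \cite{ma26a,ma26b} obtained vanishing and stability slopes arbitrarily close to the optimal ones. Our results carry Ma's slopes to every open surface of finite type. For each punctured plane, the range in Theorem~\ref{thm:transfer-intro} cannot be improved uniformly in $W$.

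Ma's theorem deduces a vanishing line of positive slope from vanishing for finitely many $n$. One may ask whether this is possible in type \textit{B}, with a hypothesis on the pair $(V,W)$ instead of on $V$. In Section~\ref{sec:B}, we show that it is not, and determine what remains true.

\begin{thm}\label{thm:acyclic-intro}
Let $r\ge1$. The groups $H_*(B_n;V^{\otimes n}\otimes W)$ vanish for all $1\le n\le r$ if and only if $1+(-1)^n\tau_n\sigma_{n-1}\cdots\sigma_1$ is invertible on $V^{\otimes n}\otimes W$ for all $1\le n\le r$. In that case,
\[H_q(B_n;V^{\otimes n}\otimes W)=0\qquad\text{for all }q<r\text{ and }n\ge1.\]
This is optimal: there is such a pair over $\mathbb{R}$, with $\dim V=2$ and $\dim W=1$, for which $H_r(B_n;V^{\otimes n}\otimes W)\ne0$ for every $n>r$.
\end{thm}

The same section extends the one-dimensional computation of \cite{h22} to all characteristics. Finally, we treat two further families. For closed surfaces the formula of Theorem~\ref{thm:surface} is false, but a long exact sequence replaces it and the vanishing range survives. For Artin groups with a tail of type \textit{A}, such as those of type \textit{D}, it holds with a bounded complex in place of $\fN$. We do not know whether the range of Theorem~\ref{thm:transfer-intro} is optimal for every $V$ in positive genus.

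\section{Shuffle algebras and shuffle modules}\label{sec:alg}

In this section, we will construct the type-\textit{B} shuffle module, compare it with the bimodule of \cite{h22}, and set up the complex that computes its cohomology. All tensor products are over $k$.

\subsection{Signed permutations and left-braided vector spaces}

The group $S_n^\pm$ of signed permutations of the coordinates of $\mathbb{R}^n$ is generated by the adjacent transpositions $s_1,\dots,s_{n-1}$ and the sign change $s_n$ of the last coordinate. We use the simple roots $\alpha_i(t)=t_{i+1}-t_i$, where $t_{n+1}=0$, and the chamber
\[\cC=\{t_1<\dots<t_n<0\}.\]
The positive roots are $-t_i$ and $\pm t_j-t_i$ for $i<j$. The length $\ell(u)$ is the number of positive roots that are negative on $u\cC$, and $\det u=(-1)^{\ell(u)}$. Write $\cW_T$ for the subgroup generated by a set $T$ of simple reflections. An element $u$ is the shortest in $\cW_Tu$ exactly when $\alpha_i>0$ on $u\cC$ for all $s_i\in T$.

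The Artin group $B_n$ of this Coxeter system has generators $\sigma_1,\dots,\sigma_{n-1},\tau_n$, the first $n-1$ of which generate $A_n$. Substituting them into a reduced word for $u$ gives the \textit{positive lift} $\tilde u\in B_n$. Lifts multiply whenever lengths add.

Let $\Sh(a,b)$ and $\Sh^\pm(a,b)$ be the sets of shortest representatives of the cosets
\[S_{a+b}/(S_a\times S_b)\qquad\text{and}\qquad S^\pm_{a+b}/(S_a\times S^\pm_b).\]
We call their elements \textit{shuffles} and \textit{signed shuffles}. The \textit{quantum shuffle algebra} of a braided vector space is $\fA(V)=\bigoplus_nV^{\otimes n}$, with product
\[x\star x'=\sum_{\gamma\in\Sh(a,b)}\tilde\gamma(x\otimes x')\qquad(x\in V^{\otimes a},\ x'\in V^{\otimes b}).\]

\begin{defn}[\cite{h22}]
A \textit{left-braided vector space} consists of a braided vector space $(V,\sigma)$, a vector space $W$, and an automorphism $\tau$ of $V\otimes W$ such that $\sigma_1\tau_2\sigma_1\tau_2=\tau_2\sigma_1\tau_2\sigma_1$ on $V^{\otimes2}\otimes W$. Here a subscript records the first tensor factor on which a map acts. It is \textit{separable} if some isomorphism $\varphi\colon V\otimes W\to W\otimes V$ satisfies
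\[\sigma_2\varphi_1\varphi_2=\varphi_1\varphi_2\sigma_1,\qquad\tau_1\varphi_2=\varphi_2\sigma_1\tau_2\sigma_1^{-1}.\]
\end{defn}

Thus $B_n$ acts on $L_n:=V^{\otimes n}\otimes W$. We identify the dual of a tensor product with the tensor product of the duals, in the same order. The pair $(V^*_\epsilon,W^*)$ is then left-braided by $-\sigma^{\mathsf t}$ and $\tau^{\mathsf t}$.

\begin{exmp}\label{ex:hecke}
Let $V$ have basis $x,y$, let $a\in k^\times$, and write tensors as words. For either choice of $\kappa\in\{1,-a^2\}$, the formulae
\[\sigma(xx)=xx,\quad\sigma(xy)=a\,yx,\quad\sigma(yx)=a\,xy+(1-a^2)\,yx,\quad\sigma(yy)=\kappa\,yy\]
define a braiding with $(\sigma-1)(\sigma+a^2)=0$. These are the standard braidings of types $\mathfrak{sl}_2$ and $\mathfrak{gl}(1|1)$.

Take $\kappa=1$ and $W=k$, and let $\tau$ exchange $x$ and $y$. The maps $\sigma$ and $\tau_2\sigma\tau_2$ both preserve $\langle xx,yy\rangle$ and $\langle xy,yx\rangle$. The former is the identity on the first space, and the latter on the second. Hence they commute, and $(V,W)$ is left-braided. When $W=k$, the second separability equation says that $(\tau\otimes\id)\sigma=\sigma(\id\otimes\tau)$. This fails on $xx$ if $a\ne1$.
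\end{exmp}

\subsection{The type-\textit{B} shuffle module}

Let $f(\gamma)$ be the number of signs changed by $\gamma\in S_n^\pm$. Then $(-1)^{f(\gamma)}\tilde\gamma$ is the action of $\tilde\gamma$ after $\tau$ is replaced by $-\tau$.

\begin{defn}\label{defn:N}
The \textit{shuffle module} of a left-braided vector space is $\fN(V,W)=\bigoplus_{n\ge0}L_n$, with
\[x\star y=\sum_{\gamma\in\Sh^\pm(a,b)}(-1)^{f(\gamma)}\tilde\gamma(x\otimes y)\qquad(x\in V^{\otimes a},\ y\in L_b).\]
\end{defn}

Along a chain of parabolic subgroups, shortest coset representatives multiply with their lengths adding. Therefore $(x\star x')\star y$ and $x\star(x'\star y)$ are the same sum, taken over the shortest representatives of $S^\pm_{a+a'+b}/(S_a\times S_{a'}\times S_b^\pm)$. So $\fN(V,W)$ is a graded left $\fA(V)$-module.

Suppose that $(V,W)$ is separable. The bimodule of \cite{h22} is
\[\fM(V,W)=\bigoplus_{a,b\ge0}V^{\otimes a}\otimes W\otimes V^{\otimes b},\]
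with $W$ in degree $1$. Both actions are sums over ordinary shuffles, in which a crossing acts by $\sigma$ on $V\otimes V$, by $\varphi$ on $V\otimes W$, and by $\tau\varphi^{-1}$ on $W\otimes V$.

\begin{prop}\label{prop:compare}
Let $(V,W)$ be separable over a field. Then $\fM=\fM(V,W)$ is a free right $\fA(V)$-module, and $\fM\otimes_{\fA(V)}k$ is $\fN(V,W)$ with its degrees raised by $1$. Consequently,
\[\Ext^{j,n+1}_{\fA(V)\otimes\fA(V)^{op}}(\fM,k)\cong\Ext^{j,n}_{\fA(V)}(\fN(V,W),k).\]
\end{prop}

\begin{proof}
For $y\in L_a$ and $x\in V^{\otimes b}$, the product $y\star x$ is $y\otimes x$ plus terms in which $W$ lies further to the right. Hence multiplication $(\bigoplus_aL_a)\otimes\fA(V)\to\fM$ is unitriangular. This proves freeness and identifies $\fM\otimes_{\fA(V)}k$ with $\bigoplus_aL_a$, which thereby carries a second left action.

We first compare the two actions on $v\otimes y$, for $v\in V$ and $y\in L_{n-1}$. In $\fM$, the product $v\star y$ has a single term that does not end in $W$, namely $z=\varphi_n\sigma_{n-1}\cdots\sigma_1(v\otimes y)$. Right multiplication $L_{n-1}\otimes V\to\fM$ sends $z$ to $z+\sum_{i=1}^n\sigma_i\cdots\sigma_{n-1}\tau_n\varphi_n^{-1}z$, which is zero in the quotient. Thus the second action is
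\[\sum_{i=0}^{n-1}\sigma_i\cdots\sigma_1-\sum_{i=1}^{n}\sigma_i\cdots\sigma_{n-1}\tau_n\sigma_{n-1}\cdots\sigma_1.\]
This is the sum over $\Sh^\pm(1,n-1)$ in Definition~\ref{defn:N}.

Now replace $\sigma$ by $\zeta\sigma$ for an indeterminate $\zeta$. All the defining equations are preserved. The iterated product $V^{\otimes n}\to\fA(V)_n$ is congruent to the identity modulo $\zeta$, so over $k(\zeta)$ the algebra is generated in degree $1$, and the two actions agree. Both have matrices over $k[\zeta]$, by unitriangularity, so they also agree at $\zeta=1$.

Finally, applying $-\otimes_{\fA(V)}k$ to a free bimodule resolution of $\fM$ gives a free left resolution of $\fM\otimes_{\fA(V)}k$. This yields the isomorphism of $\Ext$ groups.
\end{proof}

\subsection{Homological algebra prerequisites}

The graded dual of $\fA=\fA(V^*_\epsilon)$ is the coalgebra $\fC=\bigoplus_nV^{\otimes n}$, whose coproduct has components
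\[\Delta_{a,b}=\sum_{\gamma\in\Sh(a,b)}(-1)^{\ell(\gamma)}\widetilde{\gamma^{-1}}\colon V^{\otimes a+b}\to V^{\otimes a}\otimes V^{\otimes b}.\]
Let $\fD=\bigoplus_{m\ge0}\fD_m$ be a graded vector space with maps $\delta_a\colon\fD_m\to V^{\otimes a}\otimes\fD_{m-a}$, where $\delta_0=\id$. These make $\fD$ a left $\fC$-comodule, and its graded dual $\fD^*$ a left $\fA$-module, if
\begin{equation}\label{eq:comodule}
(\Delta_{a,b}\otimes\id)\delta_{a+b}=(\id\otimes\delta_b)\delta_a.
\end{equation}
For example, transposing Definition~\ref{defn:N} shows that $\fN(V^*_\epsilon,W^*)$ is dual to the comodule
\begin{equation}\label{eq:DB}
\fD_m=L_m,\qquad\delta_a=\sum_{\gamma\in\Sh^\pm(a,m-a)}(-1)^{\ell(\gamma)}\widetilde{\gamma^{-1}}.
\end{equation}

\begin{defn}
The \textit{cobar complex} of $\fD$ in weight $n$ is
\[\Omega(\fD)_n=\bigoplus_{\substack{\lambda_1+\dots+\lambda_l+m=n\\ \lambda_i\ge1,\ l,m\ge0}}V^{\otimes\lambda_1}\otimes\dots\otimes V^{\otimes\lambda_l}\otimes\fD_m,\]
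where the displayed summand has degree $n-l$. With $q_i=\sum_{j<i}(\lambda_j-1)$, the differential is
\begin{equation}\label{eq:cobar}
\begin{split}
d([x_1|\dots|x_l]c)={}&\sum_{i=1}^l\sum_{a=1}^{\lambda_i-1}(-1)^{q_i+a-1}[x_1|\dots|\Delta_{a,\lambda_i-a}x_i|\dots|x_l]c\\
&+\sum_{a=1}^m(-1)^{q_{l+1}+a-1}[x_1|\dots|x_l]\,\delta_ac.
\end{split}
\end{equation}
In the last sum, the factor $V^{\otimes a}$ of $\delta_ac$ becomes a new block.
\end{defn}

Concatenation $\Omega(k)\otimes\Omega(\fD)\to\Omega(\fD)$ satisfies the Leibniz rule. We use the Koszul convention for the internal degree, so the Yoneda product on $\Ext^{l,p}\otimes\Ext^{l',m}$ is $(-1)^{pl'}$ times the usual cup product of bar cochains.

\begin{lem}\label{lem:cobar}
If $d^2=0$, then $\fD$ is a comodule. For a comodule $\fD$,
\[H_q(\Omega(\fD)_n)\cong\Ext^{n-q,n}_\fA(\fD^*,k),\]
and concatenation induces the Yoneda action.
\end{lem}

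\begin{proof}
For $c\in\fD_m$ and $a,b\ge1$, the component of $d^2c$ in $V^{\otimes a}\otimes V^{\otimes b}\otimes\fD_{m-a-b}$ is $(-1)^b$ times the difference of the two sides of \eqref{eq:comodule}. This proves the first claim.

Rescale each summand by $\prod_{i=1}^l(-1)^{\lambda_1+\dots+\lambda_i}$. The sign in \eqref{eq:cobar} for splitting the $i^{\mathrm{th}}$ block becomes $(-1)^i$, where $c$ counts as block $l+1$. The result is $\mathrm{Hom}_\fA(-,k)$ of the normalized bar resolution of $\fD^*$. This resolution is projective, since $\fA$ and $\fD^*$ are projective over $k$. The rescaling changes concatenation by exactly the sign $(-1)^{pl'}$.
\end{proof}

\section{Cellular homology of configuration spaces}\label{sec:cells}

In this section, we will stratify the configuration spaces of an open surface, compute the resulting chain complex with arbitrary local coefficients, and prove Theorem~\ref{thm:surface}.

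\subsection{Fox--Neuwirth stratification of $\Conf_n(\Sigma)$}

Let $\mathbb{H}=\{\mathrm{Re}\,z<0\}$. Choose $2\nu$ disjoint open intervals $J_1,\dots,J_\nu,J_1',\dots,J'_\nu$ of the imaginary axis, and affine bijections $\phi_i\colon J_i\to J_i'$. Let $\Sigma$ be the union of $\mathbb{H}$ and these intervals, with $J_i$ glued to $J'_i$ by $\phi_i$. We call the image of $J_i$ the $i^{\mathrm{th}}$ \textit{arc}, and represent its points by their copies in $J_i$. Thus $\Sigma$ is an open disc with $\nu$ bands. Every surface in Theorem~\ref{thm:surface} has this form, with any chosen boundary component placed at $\mathrm{Re}\,z=-\infty$. The space $X=\Conf_n(\Sigma)$ of unordered configurations is a $K(G_n,1)$ \cite{fan62}.

Order the points of a configuration by real part, and then by imaginary part. The points in $\mathbb{H}$ lie in vertical columns, of sizes $\lambda=(\lambda_1,\dots,\lambda_l)$ from left to right. The remaining $m$ points lie on the arcs, in numbers $\mu=(\mu_1,\dots,\mu_\nu)$. The configurations with given $\lambda$ and $\mu$ form a stratum $e(\lambda;\mu)$. It is parametrized by a convex open subset of $\mathbb{R}^{n+l}$, so it is contractible and has codimension $n-l$.

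The only open stratum is $e_0=e(1,\dots,1;0)$, which we use as base point. Loops are composed from right to left. In $\pi_1\Conf_n(\mathbb{H})=A_n$, the generator $\sigma_i$ moves the $i^{\mathrm{th}}$ point to the right, passing below the next point.

Compress $\mathbb{H}$ horizontally into $\mathrm{Re}\,z<-1$. Compress $\Sigma$ horizontally into $\mathrm{Re}\,z>-1$, by a map that is the identity near the arcs. This gives an open embedding
\begin{equation}\label{eq:product}
\Conf_p(\mathbb{H})\times\Conf_m(\Sigma)\to\Conf_{p+m}(\Sigma),
\end{equation}
and hence a homomorphism $A_p\times G_m\to G_{p+m}$.

\begin{defn}[{cf.\ \cite[Definition 3.1.6]{el23}}]\label{defn:coeff}
A \textit{coefficient system} on $\Sigma$ consists of a braided vector space $V$, a vector space $W$, and actions of $G_n$ on $L_n=V^{\otimes n}\otimes W$ for all $n\ge0$, such that $A_p\times G_m$ acts factorwise on $L_{p+m}=V^{\otimes p}\otimes L_m$.
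\end{defn}

\begin{exmp}\label{ex:annulus}
Take $\nu=1$, let $J_1$ be the negative imaginary axis, and let $\phi_1(z)=-z$. Then $\Sigma=\mathbb{C}^\times/\{\pm1\}$ is an annulus, and $X$ is the space of regular orbits of $S_n^\pm$ on $\mathbb{C}^n$. By \cite{bri71}, $G_n=B_n$. The $i^{\mathrm{th}}$ generator is represented by a path $t+\sqrt{-1}\,y$ in which $t$ leaves $\cC$ through the wall $\alpha_i=0$ while $\alpha_i(y)>0$. Coefficient systems on this surface are exactly left-braided vector spaces.
\end{exmp}

We next describe the stratification near a configuration $z=(z_1,\dots,z_n)$ in $e=e(\lambda;\mu)$. Choose coordinates $(t_j,y_j)$ near $z_j$ as follows. If $z_j\in\mathbb{H}$, take real and imaginary parts. If $z_j$ is on the $i^{\mathrm{th}}$ arc, let $(t,y)$ denote the point $t+\sqrt{-1}\,y$ for $t\le0$, and the point $-t+\phi_i(\sqrt{-1}\,y)$ for $t\ge0$. In either case the real part is $-|t_j|$.

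The vector $t(z)$ lies in the face $F_T$ of $\overline\cC$ on which exactly the simple roots indexed by $T$ vanish, where
\[\cW_T=S_{\lambda_1}\times\dots\times S_{\lambda_l}\times S^\pm_m,\qquad|T|=n-l.\]
The columns of a nearby configuration correspond to the distinct nonzero values of the $|t_j|$. Therefore, near $z$, each stratum is a union of sets of the form $\{t\in F\}$, where $F$ is a face of the reflection arrangement of $\cW_T$ with the same codimension as the stratum. It follows that the union $X_c$ of the strata of codimension at most $c$ is open, and that each stratum of codimension $c$ is a closed submanifold of $X_c$.

Fix the $y_j$, and let $t$ range over a small ball centered at $t(z)$ and orthogonal to $F_T$. This gives a normal disc $D_z$ to $e$, on which $\cW_T$ acts. We orient it by the functions $\alpha_i$ with $s_i\in T$, in increasing order of $i$. Every open chamber of $D_z$ lies in $e_0$. For $u\in\cW_T$, a path in $D_z$ from $\cC$ to $u^{-1}\cC$ therefore defines an element $\beta_e(u)\in G_n$.

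The rays of the arrangement in $D_z$ are indexed by the pairs consisting of an element $s\in T$ and a coset in $\cW_{T\setminus s}\backslash\cW_T$. A configuration $z'$ on such a ray has its own coordinates $t'$, given by the rule above. They are obtained from $t$ by changing the signs of the points that have moved to the $J_i'$ side of an arc, and then reordering. Thus $t'=ut$ near $z'$ for a unique $u\in\cW_T$, and the ray is $u^{-1}F_{T\setminus s}$. Let $R(e,s)$ be the resulting set of coset representatives, and let $e_u$ be the stratum containing $z'$. By continuity, these data do not depend on $z\in e$.

\subsection{Cellular chain complex with local coefficients}

\begin{prop}\label{prop:complex}
For any $k[G_n]$-module $L$, the homology $H_*(G_n;L)$ is computed by the complex $\bigoplus_e[e]\otimes L$, graded by codimension, with differential
\[d([e]\otimes x)=\sum_{s\in T}(-1)^{\#\{s'\in T\,:\,s'<s\}}\sum_{u\in R(e,s)}\det(u)\,[e_u]\otimes\beta_e(u)x.\]
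\end{prop}

\begin{proof}
The strata are contractible. By the Thom isomorphism, $H_*(X_c,X_{c-1};L)$ is concentrated in degree $c$, with one copy of $L$ for each stratum $e$ of codimension $c$. We represent $[e]\otimes x$ by the oriented disc $D_z$, with the flat section that equals $x$ on the chamber $\cC$. These groups, with the boundary maps of the triples $(X_c,X_{c-1},X_{c-2})$, compute $H_*(X;L)$.

The sphere $\partial D_z$ meets the strata of codimension $c-1$ transversally, in one point $z'$ on each ray. A small disc about $z'$ in this sphere is a normal disc to $e_u$. The chamber distinguished at $z'$ is $u^{-1}\cC$, and there the section equals $\beta_e(u)x$. So the ray contributes $\pm[e_u]\otimes\beta_e(u)x$.

To find the sign, orient $D_z$ by the simple roots of $T$ in the coordinates $t'=ut$. This changes its orientation by $\det(u)$. Along the ray, the root indexed by $s$ increases outwards, while the others vanish and orient the normal disc to $e_u$. Moving that root to the front of the list gives the sign $(-1)^{\#\{s'\in T:s'<s\}}$.
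\end{proof}

\begin{lem}\label{lem:local}
Let $e=e(\lambda;\mu)$ and $s\in T$.
\begin{enumerate}
\item Suppose that $s$ divides the $i^{\mathrm{th}}$ column as $\lambda_i=a+b$. Then $R(e,s)$ consists of the inverses of the $(a,b)$-shuffles of that column, and $\beta_e(u)=\tilde u$. The stratum $e_u$ is obtained by replacing $\lambda_i$ with $a,b$.
\item Suppose that $s=s_{n-m+a}$ with $1\le a\le m$. Then $R(e,s)$ and $\beta_e$ are obtained through \eqref{eq:product} from the data for the stratum $e(\varnothing;\mu)$ of $\Conf_m(\Sigma)$ and the reflection $s_a$. Moreover, $e_u=e(\lambda,a;\mu_u)$, where $\mu_u$ depends only on $\mu$, $a$ and $u$.
\item For the annulus, $R(e(\varnothing;m),s_a)$ consists of the inverses of the elements of $\Sh^\pm(a,m-a)$, and $\beta_e(u)=\tilde u$.
\end{enumerate}
\end{lem}

\begin{proof}
In (2), a ray corresponds to choosing $a$ of the points on the arcs, and a side for each. The chosen points leave the arcs and form a new last column, while the existing columns stay fixed. Taking $z$ in the image of \eqref{eq:product} proves the claim.

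In (1), the heights $y_j$ increase along the column. In (3), they satisfy $y_1<\dots<y_m<0$. In both cases, every positive root of the relevant factor of $\cW_T$ is positive on $y$. The heights of $z'$ are $uy$; in (3), this uses the identification $z\sim-z$. They increase along each new column, and in (3) they are increasing and negative on the arc. Hence the simple roots of $T\setminus s$ in that factor are positive on $uy$, so $u$ is the shortest element of its coset. This identifies $R(e,s)$.

Choose a reduced word $u^{-1}=s_{i_1}\cdots s_{i_p}$, and go from $\cC$ to $u^{-1}\cC$ through the chambers $s_{i_1}\cdots s_{i_j}\cC$. Each step crosses the wall of a positive root $\alpha$ from its positive side, and $\alpha(y)>0$. So the $j^{\mathrm{th}}$ step is the standard generator with index $i_j$. Composing the steps from right to left gives $\tilde u$.
\end{proof}

\subsection{Homology of surface braid groups}

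\begin{defn}
For a coefficient system $(V,W)$ on $\Sigma$, put
\[\fD^\Sigma_m=\bigoplus_{\mu_1+\dots+\mu_\nu=m}[\mu]\otimes L_m.\]
For $1\le a\le m$ and $e=e(\varnothing;\mu)$, define
\[\delta_a([\mu]\otimes x)=\sum_{u\in R(e,s_a)}\det(u)\,[\mu_u]\otimes\beta_e(u)x.\]
We regard this as an element of $V^{\otimes a}\otimes\fD^\Sigma_{m-a}$, using $L_m=V^{\otimes a}\otimes L_{m-a}$.
\end{defn}

We can now prove the main results.

\begin{proof}[Proof of Theorems~\ref{thm:surface} and~\ref{thm:main}]
Apply Proposition~\ref{prop:complex} with $L=L_n$, and identify
\[\bigoplus_{|\mu|=m}[e(\lambda;\mu)]\otimes L_n=V^{\otimes\lambda_1}\otimes\dots\otimes V^{\otimes\lambda_l}\otimes\fD^\Sigma_m.\]
If $s$ is the $a^{\mathrm{th}}$ reflection of the $i^{\mathrm{th}}$ block, then exactly $q_i+a-1$ elements of $T$ precede it. By Lemma~\ref{lem:local}(1), (2) and Definition~\ref{defn:coeff}, the differential is precisely \eqref{eq:cobar}. Hence
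\begin{equation}\label{eq:chain}
H_q(G_n;L_n)\cong H_q(\Omega(\fD^\Sigma)_n).
\end{equation}
In particular $d^2=0$. By Lemma~\ref{lem:cobar}, $\fN=(\fD^\Sigma)^*$ is an $\fA$-module, and the right side is $\Ext^{n-q,n}_\fA(\fN,k)$. The case $\nu=0$, $W=k$ gives $H_*(A_n;V^{\otimes n})\cong H_*(\Omega(k)_n)$.

The embedding \eqref{eq:product} sends $e(\lambda)\times e(\lambda';\mu)$ into $e(\lambda,\lambda';\mu)$, so it respects the filtrations by codimension. It sends a product of normal discs to a normal disc, preserving orientations and distinguished chambers. It therefore induces concatenation of cobar complexes, which gives the Yoneda action by Lemma~\ref{lem:cobar}. This proves Theorem~\ref{thm:surface}.

For the annulus, Lemma~\ref{lem:local}(3) identifies $\fD^\Sigma$ with the comodule \eqref{eq:DB}. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Homology of type-\textit{B} Artin groups}\label{sec:B}

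In this section, we will use the shuffle module to prove Theorem~\ref{thm:acyclic-intro} and to compute the homology with one-dimensional coefficients. Throughout, $\fD$ is the comodule \eqref{eq:DB}, and $\fN=\fD^*$.

\subsection{A criterion for acyclicity}

Let $P_n=1+(-1)^n\tau_n\sigma_{n-1}\cdots\sigma_1$, acting on $L_n$. We also let $P_j$ act on $L_n=V^{\otimes n-j}\otimes L_j$ through the last factor. The following lemma lifts the standard description of the shortest coset representatives for $S_n\subset S_n^\pm$.

\begin{lem}\label{lem:factor}
On $L_n$, we have $\delta_n=P_nP_{n-1}\cdots P_1$.
\end{lem}

\begin{proof}
The map $\delta_n$ is the sum of $(-1)^{\ell(u)}\tilde u$ over those $u$ for which $uy$ is increasing, where $y\in\cC$. There is one such $u$ for each set $I\subseteq\{1,\dots,n\}$ of coordinates whose signs are changed. Counting the positive roots that are negative on $uy$ gives $\ell(u)=\sum_{i\in I}(n-i+1)$.

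The word $s_ns_{n-1}\cdots s_i$ has length $n-i+1$. It moves the $i^{\mathrm{th}}$ coordinate to the end and changes its sign. Applying these words for $i\in I$, the largest $i$ first, produces $u$. The resulting word is reduced by the length count, so $(-1)^{\ell(u)}\tilde u$ is the term indexed by $I$ in the expansion of $P_n\cdots P_1$.
\end{proof}

\begin{thm}\label{thm:acyclic}
Let $r\ge0$, and suppose that $P_j$ is invertible on $L_j$ for $1\le j\le r$. Then $H_q(B_n;L_n)=0$ if $1\le n\le r$, or if $n\ge1$ and $q<r$. Moreover,
\[H_r(B_{r+1};L_{r+1})\cong\operatorname{coker}P_{r+1},\qquad H_{r+1}(B_{r+1};L_{r+1})\cong\ker P_{r+1}.\]
\end{thm}

\begin{proof}
The maps $\delta_m\colon\fD_m\to V^{\otimes m}\otimes W$ form a comodule map $\Phi\colon\fD\to\fC\otimes W$, dual to the action map $\fA\otimes W^*\to\fN$. Since $\fA\otimes W^*$ is projective, the complex $\Omega(\fC\otimes W)_n$ is exact for $n\ge1$.

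By Lemma~\ref{lem:factor}, $\Omega(\Phi)$ is an isomorphism on every summand with $m\le r$. The other summands have degree at least $m>r$. So $\Omega(\Phi)$ is an isomorphism in all degrees up to $r$, and in all weights up to $r$. This gives both vanishing statements.

In weight $r+1$, the only remaining degree is $r+1$, where the map is $\delta_{r+1}$. In the exact complex, the differential maps this top degree isomorphically onto the cycles of degree $r$. Hence the two homology groups are the cokernel and kernel of $\delta_{r+1}$, which is $P_{r+1}$ composed with an automorphism.
\end{proof}

Induction on $r$ now gives the equivalence in Theorem~\ref{thm:acyclic-intro}. It remains to show that the range is optimal.

\begin{prop}
Let $k=\mathbb{R}$, $a>1$ and $r\ge1$. Let $V$ be the braided vector space of Example~\ref{ex:hecke} with $\kappa=-a^2$. Let $W=\mathbb{R}w$ and $\tau=a^{-2r}$. Then $P_1,\dots,P_r$ are invertible, and $H_r(B_n;L_n)\ne0$ for every $n>r$.
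\end{prop}

\begin{proof}
Declare the words in $x,y$ to be orthonormal. Then $\sigma$ is symmetric with eigenvalues $1$ and $-a^2$, and we identify $V^*$ with $V$. For $j\le r$, the operator norm of $P_j-1$ is at most $a^{2(j-1-r)}<1$, so $P_j$ is invertible.

In $\fA$ we have $x\star x=(1-\sigma)(xx)=0$. Put
\[v=x\star y^r=\sum_{j=0}^r(-a)^jy^jxy^{r-j}\ne0,\]
where powers denote words. Associativity gives $x\star v=0$. Since $\sigma$ acts by $-a^2$ on both $yy$ and $xy-a\,yx$, every $\sigma_i$ acts on $v$ by $-a^2$. The transpose of Lemma~\ref{lem:factor} then gives
\[v\star w=\prod_{j=1}^{r+1}\big(1-a^{2(j-1-r)}\big)\,v\otimes w=0.\]
Consequently $[x|\dots|x|v]w$, with $n-r-1$ copies of $x$, is a cycle in the bar complex. Pairing with it is a cocycle $\xi$ of degree $r$ on $\Omega(\fD)_n$.

Regard $v\otimes w$ as an element of top degree in $\Omega(\fC\otimes W)_{r+1}$. Its boundary is a cycle of degree $r$, whose component with $\lambda=(r+1)$ and $m=0$ is $\pm[v]w$. As $\Omega(\Phi)$ is an isomorphism in degrees up to $r$, and is the identity when $m=0$, there is a cycle $\eta\in\Omega(\fD)_{r+1}$ with the same component. Then $[x|\dots|x]\eta$ is a cycle of degree $r$ in $\Omega(\fD)_n$, on which $\xi$ takes the value $\pm\|v\|^2\ne0$.
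\end{proof}

This completes the proof of Theorem~\ref{thm:acyclic-intro}. Since $\tau$ is a scalar, these examples are even separable.

\subsection{Example: One-dimensional coefficients in all characteristics}

Let $k$ be a field and $V=W=k$. Let $\sigma$ and $\tau$ be multiplication by units $-Q$ and $p$. We will compute the series
\[F=\sum_{n,j}\dim H_{n-j}(B_n;L_n)\,\theta^jz^n.\]
In characteristic $0$ this was done in \cite{h22}; see also \cite{cms08}, and \cite{gor78,cm14} for $\sigma=1$. For $m\ge1$, put
\[E_m=\begin{cases}1+\theta z^m&\text{if }\operatorname{char}k=0,\\[3pt]
\displaystyle\prod_{i\ge0}\frac{1+\theta z^{m\ell^i}}{1-\theta^2z^{m\ell^{i+1}}}&\text{if }\operatorname{char}k=\ell>0.\end{cases}\]

\begin{thm}
If $p$ is not of the form $Q^{1-r}$ with $r\ge1$, then $F=1$. Otherwise, let $r\ge1$ be least with $p=Q^{1-r}$.
\begin{enumerate}
\item If $Q$ has infinite order, then $F=1+(1+\theta)z^r$.
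\item If $Q$ has finite order $m$ and $r=m$, then $F=E_m/(1-z^m)$.
\item If $Q$ has finite order $m$ and $r<m$, then
\[F=\frac{E_m}{1-z^m}\cdot\frac{1+(1+\theta)z^r+\theta z^m}{1-\theta^2z^m}.\]
\end{enumerate}
\end{thm}

\begin{proof}
Here $P_j=1-pQ^{j-1}$, so the first claim follows from Theorem~\ref{thm:acyclic}. Let $x_n$ and $y_n$ be the standard basis elements of $\fA_n$ and $\fN_n$. We have $x_a\star x_n=\binom{n+a}{a}_Qx_{n+a}$, and Lemma~\ref{lem:factor} gives $x_n\star y_0=\prod_{j=0}^{n-1}(1-pQ^j)\,y_n$. Applying associativity over the domain $\mathbb{Z}[p^{\pm1},Q^{\pm1}]$ and then specializing, we obtain
\begin{equation}\label{eq:rankone}
x_a\star y_n=\binom{n+a}{a}_Q\ \prod_{j=n}^{n+a-1}(1-pQ^j)\ y_{n+a}.
\end{equation}
Write $\Lambda_s=k[x_1]/x_1^s$, and let $M\langle j\rangle$ denote $M$ with its degrees raised by $j$. In case (1), $\fA=k[x_1]$ and $\fN\cong\Lambda_r\oplus k[x_1]\langle r\rangle$. This gives $F=1+\theta z^r+z^r$.

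Suppose that $Q$ has order $m$. Then $\fA=\Lambda_m\otimes\Gamma$, where the $x_{am}$ span an ordinary divided power algebra $\Gamma$ \cite{cal06}. This algebra is $k[x_m]$ in characteristic $0$, and $\bigotimes_ik[x_{m\ell^i}]/x_{m\ell^i}^\ell$ in characteristic $\ell$. So $\Ext_\Gamma(k,k)$ has series $E_m$.

Any $m$ consecutive factors $1-pQ^j$ include a zero. By \eqref{eq:rankone}, $\Gamma$ therefore acts on $\fN$ through its augmentation. Also, $x_1\star y_n=0$ exactly when $n+1\equiv0$ or $r$ modulo $m$. Hence, as a $\Lambda_m$-module,
\[\fN\cong\bigoplus_{a\ge0}\big(\Lambda_r\oplus\Lambda_{m-r}\langle r\rangle\big)\langle am\rangle.\]
For $0<s<m$, the minimal resolution of $\Lambda_s$ over $\Lambda_m$ alternates between $x_1^s$ and $x_1^{m-s}$, and has series $(1+\theta z^s)/(1-\theta^2z^m)$. For $s=m$ the series is $1$. The K\"unneth formula and Theorem~\ref{thm:main} now give (2) and (3).
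\end{proof}

\section{Vanishing, stability, and other families}\label{sec:transfer}

In this section, we will transfer information from the plane to open surfaces, and then to closed surfaces and other Artin groups. Fix a function $h\colon\mathbb{N}\to\mathbb{R}$ with $h(n+1)\le h(n)+1$.

\subsection{From the plane to an open surface}

Let $U\in H_0(A_a;V^{\otimes a})$. We say that $U$ is \textit{$h$-connected} on a coefficient system if, for all $n\ge0$, the map
\[U\colon H_q(G_{n-a};L_{n-a})\to H_q(G_n;L_n)\]
is surjective for $q<h(n)$ and injective for $q<h(n)-1$. The source is zero for $n<a$. We do not require $U$ to be central.

\begin{thm}\label{thm:transfer}
Let $(V,W)$ be a coefficient system on $\Sigma$.
\begin{enumerate}
\item If $H_q(A_n;V^{\otimes n})=0$ whenever $q<h(n)$, then $H_q(G_n;L_n)=0$ whenever $q<h(n)$.
\item If $U$ is $h$-connected on the system $(V,k)$ on the plane, then it is $h$-connected on $(V,W)$.
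\item Let $k$ be a field. Suppose that $\dim H_q(A_n;V^{\otimes n})\le g(n)K^q$ for all $q$ and $n$, where $g$ is nondecreasing and $K>\dim V$. Then
\[\dim H_q(G_n;L_n)\le\dim W\,\Big(1-\frac{\dim V}{K}\Big)^{-\nu}g(n)K^q.\]
\end{enumerate}
\end{thm}

The proof is a cell-attachment argument in the spirit of \cite{rw20}. Related filtrations of the planar bar complex are used in \cite{ma26a,ma26b}.

\begin{proof}
Filter the complex in \eqref{eq:chain} by the number $m$ of points on the arcs. The $m^{\mathrm{th}}$ graded piece is $\Omega(k)_{n-m}\otimes\fD^\Sigma_m$, with degrees raised by $m$. Since $\fD^\Sigma_m$ is flat, there is a spectral sequence
\[E^1_{m,j}=H_j(A_{n-m};V^{\otimes n-m})\otimes\fD^\Sigma_m\ \Longrightarrow\ H_{m+j}(G_n;L_n).\]
In (1), a nonzero term has $m+j\ge m+h(n-m)\ge h(n)$.

For (2), left concatenation with a cycle representing $U$ preserves the filtration. The $m^{\mathrm{th}}$ graded piece of its mapping cone is the planar mapping cone in weight $n-m$, tensored with $\fD^\Sigma_m$ and shifted by $m$. Being $h$-connected means that the cone in weight $n$ has no homology below degree $h(n)$, so the same inequality applies.

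For (3), the spectral sequence bounds the dimension by
\[\dim W\cdot g(n)\sum_{m\ge0}\binom{m+\nu-1}{m}(\dim V)^mK^{q-m},\]
which is the stated expression.
\end{proof}

Part (1) is Theorem~\ref{thm:transfer-intro}. To see that it is sharp for a punctured plane, take $W=k$, and let $G_n$ act through the map $G_n\to A_n$ that fills in the punctures. This map is a retraction, so $H_*(A_n;V^{\otimes n})$ is a direct summand of $H_*(G_n;L_n)$.

\begin{cor}
Let $k=\mathbb{C}$, $V\neq0$, $N\ge2$ and $I\ge0$. Suppose that $H_q(A_n;V^{\otimes n})=0$ whenever $n\le N$ and $q\le I+n-N$. Write $n+1=b(N+1)+\rho$ with $0\le\rho\le N$. Then every coefficient system $(V,W)$ on every $\Sigma$ satisfies
\[H_q(G_n;L_n)=0\qquad\text{for }q<(I+1)b+\max(I+\rho-N,0).\]
\end{cor}

\begin{proof}
For the plane, this is \cite[Theorem 1.2]{ma26a}. The hypothesis forces $I<N$, so the bound grows by at most $1$ when $n$ does. Apply Theorem~\ref{thm:transfer}(1).
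\end{proof}

Likewise, planar stability of slope $s\le1$ makes $U$ $h$-connected for $h(n)=sn-c$ and some constant $c$. By Theorem~\ref{thm:transfer}(2), the stability slopes of \cite{ma26b} therefore hold on every $\Sigma$, in a range that depends on neither $\Sigma$ nor $W$.

\subsection{Closed surfaces}

Theorem~\ref{thm:surface} cannot hold for a closed surface $\overline\Sigma$, even with constant coefficients. Indeed, $H_2(\Conf_1(\overline\Sigma);\mathbb{F}_2)\ne0$, whereas $\Ext^{-1,1}$ vanishes for every module. Its replacement comes from the usual puncturing sequence (cf.\ \cite{rw13}).

\begin{prop}
Let $\overline\Sigma$ be a closed connected surface, and let $(V,W)$ be a coefficient system on $\Sigma=\overline\Sigma\setminus\{\infty\}$. Let $n\ge1$, and let $\mathcal{L}$ be a local system on $\Conf_n(\overline\Sigma)$ that restricts to a $G_n$-module $L$.
\begin{enumerate}
\item If $L\cong L_n$, there is a long exact sequence
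\[\cdots\to\Ext^{n-q,n}_\fA(\fN,k)\to H_q(\Conf_n(\overline\Sigma);\mathcal{L})\to V\otimes\Ext_\fA^{n-q+1,n-1}(\fN,k)\to\cdots.\]
\item If $L$ is a direct summand of $L_n$, and $V$ satisfies the hypothesis of Theorem~\ref{thm:transfer}(1), then $H_q(\Conf_n(\overline\Sigma);\mathcal{L})=0$ for $q<h(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
The configurations containing $\infty$ form a closed submanifold isomorphic to $\Conf_{n-1}(\Sigma)$. It has a trivial normal bundle of rank $2$, and its complement is $\Conf_n(\Sigma)$. Compress the other points into $\mathrm{Re}\,z>-1$, and slide the point $\infty$ inwards along the negative real axis. This identifies the restriction of $\mathcal{L}$ to the submanifold with the restriction of $L$ to $A_1\times G_{n-1}$. The Thom isomorphism gives an exact sequence
\[\cdots\to H_q(G_n;L)\to H_q(\Conf_n(\overline\Sigma);\mathcal{L})\to H_{q-2}(G_{n-1};L)\to\cdots.\]
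As a $G_{n-1}$-module, $L_n=V\otimes L_{n-1}$ with trivial action on $V$. Now (1) follows from Theorem~\ref{thm:surface}. Part (2) follows from Theorem~\ref{thm:transfer}(1), since $q<h(n)$ implies $q-2<h(n-1)$.
\end{proof}

\subsection{Artin groups with a tail}

We finally consider families of the kind studied by Boyd \cite{boy20}. Fix a Coxeter matrix on a finite set $S\sqcup\{\sigma\}$. For $n\ge1$, let $G_n$ now be the Artin group generated by $S$ and $\sigma_1,\dots,\sigma_{n-1}$. Here the $\sigma_i$ satisfy the relations of $A_n$, the generator $\sigma_{n-1}$ plays the role of $\sigma$, and the other $\sigma_i$ commute with $S$. For instance, two commuting generators, each joined to $\sigma$ by a simple edge, give the Artin groups of type \textit{D}.

Let $V$ be a braided vector space. Suppose that $S$ acts on $V\otimes W$ by automorphisms which, together with $\sigma$, satisfy the Artin relations on $V^{\otimes2}\otimes W$. Then $G_n$ acts on $L_n=V^{\otimes n}\otimes W$.

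Call a set $T$ of generators \textit{spherical} if the Coxeter group $\cW_T$ is finite, and order the generators by $\sigma_1<\dots<\sigma_{n-1}<S$. By \cite{sal94,dcs96}, the homology of the Salvetti complex with coefficients in $L$ is computed by $\bigoplus_{T\text{ spherical}}[T]\otimes L$, with $[T]$ in degree $|T|$ and
\begin{equation}\label{eq:salvetti}
d([T]\otimes x)=\sum_{s\in T}(-1)^{\#\{s'\in T\,:\,s'<s\}}\sum_u(-1)^{\ell(u)}[T\setminus s]\otimes\tilde ux.
\end{equation}
The inner sum runs over the shortest representatives of $\cW_{T\setminus s}\backslash\cW_T$. The Salvetti complex is aspherical in finite type \cite{del72}. A proof for all Artin groups has been announced in \cite{oai26}, but we keep asphericity as a hypothesis.

\begin{thm}
There is a complex of graded $\fA$-modules $\fN^{-1}\to\dots\to\fN^{|S|-1}$ such that
\[H_q(G_n;L_n)\cong\Ext^{n-q,n}_\fA(\fN^\bullet,k)\]
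for every $n\ge1$ for which the Salvetti complex of $G_n$ is aspherical. If $V$ satisfies the hypothesis of Theorem~\ref{thm:transfer}(1), these groups vanish for $q<h(n-1)$.
\end{thm}

\begin{proof}
Put $\fD^{(i)}_0=0$. For $m\ge1$, let $\fD^{(i)}_m$ be the sum of copies $[S']\otimes L_m$, one for each $i$-element set $S'\subseteq S$ such that $S'\cup\{\sigma_1,\dots,\sigma_{m-1}\}$ is spherical in $G_m$. For this set of generators, the inner sum in \eqref{eq:salvetti} with $s=\sigma_a$ defines $\delta_a$, for $1\le a<m$; we put $\delta_m=0$. The terms with $s\in S'$, with the common sign $(-1)^{m-1}$ removed, define a map $\partial\colon\fD^{(i)}_m\to\fD^{(i-1)}_m$.

A set $T$ of generators of $G_n$ is determined by $S'=T\cap S$ and by the composition $(\lambda_1,\dots,\lambda_l,m)$ of $n$ whose cuts are the missing $\sigma_j$. The group $\cW_T$ is the product of the $S_{\lambda_j}$ and the subgroup generated by $S'$ and the last block. Hence $T$ is spherical exactly when $[S']$ occurs in $\fD^{(i)}_m$, where $i=|S'|$. The complex \eqref{eq:salvetti} is therefore $\bigoplus_i\Omega(\fD^{(i)})_n$. Its $i^{\mathrm{th}}$ summand has degrees raised by $i-1$, and its differential is \eqref{eq:cobar} plus $(-1)^{n-l-1}\partial$.

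Separating the components of $d^2=0$ shows that each $\fD^{(i)}$ is a comodule, that $\partial^2=0$, and that $\delta_a\partial=(\id\otimes\partial)\delta_a$. Put $\fN^{i-1}=(\fD^{(i)})^*$. By the proof of Lemma~\ref{lem:cobar}, the total complex computes $\Ext_\fA(\fN^\bullet,k)$, in the stated degrees.

For the last claim, filter by $m\ge1$. The $m^{\mathrm{th}}$ graded piece is the tensor product of $\Omega(k)_{n-m}$ with a bounded complex of projective modules in degrees at least $m-1$. It has no homology below degree $h(n-m)+m-1\ge h(n-1)$.
\end{proof}

\end{document}
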